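\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,bm}
\begin{document}
\title{THE EXACT RANGE OF THE SOLAR FLUX OF ELECTRICALLY CHARGED NEUTRINOS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been shown by Ignatiev and Joshi that a charged neutrino would make the solar neutrino flux anisotropic. Their formula applies to a point source, small deflections and a linear field profile. We remove all three restrictions. Given only a ceiling on the field strength, we find in closed form the lowest flux that any static magnetic field can produce at the Earth, including fields that thread the core. For fields confined to an outer shell we also find the highest flux. Both values are attained, and neither involves the field gradient. We then prove that the greatest possible deficit can be approached by a single field and its reverse simultaneously, so a deficit need not cancel over the 22-year cycle. Finally, we evaluate the largest effect allowed by present limits on the neutrino charge.
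\end{abstract}
\maketitle

\section{Introduction}

A neutrino of charge $\epsilon e$ and energy $E$ is bent by the magnetic field of the Sun. Ignatiev and Joshi \cite{IJ,IJ0} pointed out that the flux $\Phi_1$ at the Earth then differs from the undeflected flux $\Phi_0$. They modelled the convective zone by a slab of thickness $D$ at distance $d$ from a point source, and obtained
\begin{equation}
F\equiv\frac{\Phi_1}{\Phi_0}=1+\delta_0,\qquad
\delta_0=\frac{\epsilon e\,dD}{E}\left\langle\frac{\partial H_x}{\partial z}\right\rangle ,
\label{IJ}
\end{equation}
where $z$ is measured along the rotation axis.

That work left three questions open. First, Eq.~(\ref{IJ}) is a linear approximation, and no theory was given for large deflections. Second, it depends on a poorly known gradient and omits the fields of the core and the radiative zone. Third, $\delta_0$ changes sign when the field reverses, so that the deficit cancels over a magnetic cycle. The authors regarded this as the main defect of their scenario. They suggested, without a derivation, that steep enough fields could give a deficit for both polarities.

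The solar neutrino deficit has since been explained by flavour conversion \cite{SNO}. Magnetic deflection remains one of the most sensitive probes of the neutrino charge \cite{BC,Dedin}, and one would like to know how far it can alter the solar flux. We are not aware of a calculation of this flux that goes beyond Eq.~(\ref{IJ}).

Several of our tools come from elsewhere. Angular momentum arguments for charged rays go back to St\"ormer \cite{Stormer}, and the use of Liouville's theorem to Lema\^{\i}tre and Vallarta \cite{LV}. Magnification and multiple images are familiar in cosmic ray physics \cite{HMR}. An azimuthal field is the basis of the magnetic horn \cite{horn}. The closest work is that of Battaner, Castellano and Masip \cite{BCM}, who treated a thin azimuthally magnetized disc as a lens and estimated the gain in flux from an extended source. These flux calculations concern prescribed fields or ensembles of fields.

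Our purpose is to optimize over {\em all} fields of bounded strength, to all orders in the charge. The main results are the optimal lower bound (\ref{lower}), the upper bound (\ref{upper}), and the answer (\ref{both}) to the polarity question.

Section II collects the experimental inputs, and Section III gives a rough estimate. The bounds are derived in Section IV. Section V deals with field reversal, Section VI gives numerical consequences, and Section VII is a summary.

\section{Phenomenological limits on the charge and on the solar field}

We take the charge to be the same for all flavours, so that $F$ refers to the total flux. Four kinds of limits are relevant.

1) Scattering of solar neutrinos in xenon detectors probes $|\epsilon|\sim10^{-13}$; see \cite{Dedin,xenon} and references therein. This is also the reference value of \cite{IJ}.

2) Solar energy loss gives $|\epsilon|<2.2\times10^{-14}$ \cite{VV}.

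3) A recent analysis of SN1987A time delays \cite{Dedin} gives
\begin{equation}
|\epsilon|\lesssim4.1\times10^{-17},
\label{SN}
\end{equation}
or $7.9\times10^{-18}$ if a model of the burst is used. Both numbers depend on the Galactic magnetic field.

4) The neutrality of matter, with charge conservation and CPT, gives $|\epsilon|<3\times10^{-21}$ \cite{IJ}.

As for the field, helioseismology limits a toroidal field near the base of the convective zone to about $3\times10^5$~G \cite{Antia}. The solar oblateness limits a relic toroidal field in the radiative interior to about $7\times10^6$~G \cite{FG}. Such data constrain the strength and say little about the fine structure. We therefore assume nothing about the field beyond a ceiling
\begin{equation}
|{\bf H}({\bf x})|\le H_0(r),\qquad r=|{\bf x}|.
\label{ceiling}
\end{equation}

\section{Simple estimate}

For a neutrino of momentum $p\simeq E/c$, define in Gaussian units
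\begin{equation}
\kappa(r)=\frac{|\epsilon|eH_0(r)}{pc},\qquad
K(r)=\int_r^\infty\kappa(r')\,r'\,dr',\qquad \Delta=K(0).
\label{K}
\end{equation}
Here $\kappa$ is the largest possible curvature of a trajectory. A layer of thickness $dr$ turns a nearly radial ray by at most $\kappa\,dr$. This moves its aim at the core by $r\kappa\,dr$, so the total displacement is at most the length $\Delta$.

If the emitting region has size $r_0$, we thus expect $|F-1|\lesssim\Delta/r_0$. Structure finer than $r_0$ is averaged over the source, and a steeper gradient should bring no further gain.

This argument is only a guide. It ignores multiple images, the crossing of rays, and trapping. The calculation below allows for all of them.

\section{Calculation of the flux at the Earth}

We make the following assumptions.

1) The field is static, divergence-free and piecewise smooth, and obeys (\ref{ceiling}). The ceiling is bounded and piecewise continuous. It vanishes beyond a radius $R$ smaller than the Sun--Earth distance $A$.

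2) Emission is isotropic. The emissivity per unit volume $S(r)$ is bounded, non-increasing, and zero for $r>a$. We normalize it by $\int S\,d^3x=1$ and write $\langle f\rangle=\int Sf\,d^3x$.

3) The ceiling is constant in the emitting zone: $\kappa=\kappa_c\ge0$ for $r\le a$. The field itself may vary there in any way.

Some statements refer to the {\em shell case}, defined by
\begin{equation}
\kappa(r)=0\ \text{ for } r<r_1,\qquad a+2\Delta<r_1 .
\label{shell}
\end{equation}
For the convective zone, with $r_1=0.71R_\odot$ and $a=0.3R_\odot$, this allows any $\Delta$ up to $0.2R_\odot$.

The calculation has three steps. We express $F$ as an integral along rays, bound the angular momentum on each ray, and construct fields for which the bounds become equalities. We write $x_+=\max(x,0)$.

\subsection{The flux as an integral along rays}

Trace a trajectory backwards from the Earth, with arc length $s$ and unit tangent ${\bf v}=\dot{\bf x}$. Then
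\begin{equation}
\dot{\bf v}={\bf v}\times{\bf k},\qquad
{\bf k}=-\frac{\epsilon e{\bf H}}{pc},\qquad |{\bf k}|\le\kappa(r).
\end{equation}
This flow preserves $d^3x\,d\Omega$. By Liouville's theorem, the intensity arriving along the ray is $(4\pi)^{-1}\int S\,ds$.

Label the ray by the vector ${\bf b}$, equal to $A$ times the component of ${\bf v}$ perpendicular to the Sun--Earth axis at the Earth. If $\vartheta$ is the angle of arrival, then $d^2b=A^2\cos\vartheta\,d\Omega$. Since $\Phi_0=1/4\pi A^2$, the flux through a surface facing the Sun is given exactly by
\begin{equation}
F=\int d^2b\int_0^\infty S\,ds .
\label{F}
\end{equation}
This sums over all images of the source.

Let $\ell(\rho)$ be the length of the ray inside the ball $r<\rho$. Then
\begin{equation}
\int S\,ds=\int\ell(\rho)\,[-dS(\rho)].
\label{cake}
\end{equation}
The measure $-dS$ is positive and supported on $\rho\le a$, so it suffices to compare the lengths $\ell(\rho)$.

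For a straight line with impact parameter $b$, the integral (\ref{cake}) is
\begin{equation}
\Sigma(b)=\int 2\sqrt{(\rho^2-b^2)_+}\;[-dS(\rho)].
\end{equation}
This function is continuous and non-increasing. Direct integration gives
\begin{equation}
\int\Sigma\,d^2b=1,\qquad
\int_0^\infty\Sigma\,db=\tfrac14\langle r^{-1}\rangle,\qquad
\Sigma(0)=\frac{\langle r^{-2}\rangle}{2\pi}.
\label{moments}
\end{equation}

\subsection{The angular momentum}

Put ${\bf L}={\bf x}\times{\bf v}$, $L=|{\bf L}|$ and $u=r^2/2$. At the Earth $L=b$. The equation of motion gives
\begin{equation}
\dot u^2=r^2-L^2,\qquad \ddot u=1+{\bf k}\cdot{\bf L},\qquad
\dot{\bf L}={\bf v}\,({\bf x}\cdot{\bf k})-{\bf k}\,\dot u .
\label{eom}
\end{equation}
As ${\bf L}\cdot{\bf v}=0$, the last equation implies $L\dot L=-({\bf k}\cdot{\bf L})\dot u$. Hence
\begin{equation}
|\dot L|\le\kappa(r)\,r\,|\dot r| .
\label{key}
\end{equation}
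On any stretch where $r$ is monotonic, $L$ therefore changes by no more than $K(r)$ does. No derivative of the field appears here, and the ray need not be nearly radial.

We shall also need a family of soluble fields. Take polar angles $\theta,\varphi$ about the Sun--Earth axis, with the Earth at $\theta=0$, and let
\begin{equation}
{\bf k}=h(r,\theta)\,\hat{\bm\varphi},\qquad |h|\le\kappa(r).
\label{az}
\end{equation}
Every such field is divergence-free, whatever the function $h$. Rays from the Earth stay in planes containing the axis, and ${\bf L}=L\hat{\bm\varphi}$, where $L$ may now have either sign. Equation (\ref{eom}) gives $dL/dr=-hr$. On the inward leg, with a prime denoting $-d/dr$,
\begin{equation}
L'=hr,\qquad \theta'=G(r,L)\equiv\frac{L}{r\sqrt{r^2-L^2}},\qquad
\frac{\partial G}{\partial L}=\frac{r}{(r^2-L^2)^{3/2}}>0 .
\label{planar}
\end{equation}

\subsection{The lowest flux}

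The function $r-K(r)$ is strictly increasing, so the equation $r=b+K(r)$ has a unique root $r_*$. Consider a comparison ray with $L=b+K(r)$ on both legs. It turns at $r_*$, and its length inside the ball $r<\rho$ is
\begin{equation}
\ell_*(\rho)=2\int_{r_*}^{\rho}\frac{r\,dr}{\sqrt{r^2-[b+K(r)]^2}}
\label{lstar}
\end{equation}
if $\rho>r_*$, and zero otherwise. We claim that every ray with the same $b$ has $\ell(\rho)\ge\ell_*(\rho)$ for all $\rho\le a$.

Only $\rho>r_*$ needs proof. While the ray moves inwards, (\ref{key}) gives $L\le b+K(r)$, which is less than $r$ for $r>r_*$. A turning point requires $L=r$. So the ray enters the ball and cannot turn before reaching $r_*$. If it never leaves, the claim is trivial. Otherwise, let $r_m\le r_*$ be the least radius on this first visit.

Follow the ray from that point to the surface of the ball, in either direction. By (\ref{key}), the quantity $J=L+\kappa_cu$ does not decrease while $r$ increases. At every point with $\dot u=0$ we have $L=r\ge r_m$, and hence $J\ge r_m+\kappa_cr_m^2/2$. Each stretch of increasing $r$ begins at such a point, so this inequality holds along all of them.

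In terms of $t=(r^2-r_m^2)/2$, we have shown that $L\ge(r_m-\kappa_ct)_+$ wherever $t$ increases. There
\begin{equation}
\dot t^{\,2}\le2t+r_m^2-(r_m-\kappa_ct)_+^2\le2t+r_*^2-(r_*-\kappa_ct)_+^2 .
\label{speed}
\end{equation}
The second step holds because $x^2-(x-\kappa_ct)_+^2$ is non-decreasing for $x\ge0$.

On the comparison ray, put $t=(r^2-r_*^2)/2$. By assumption 3), that ray has $L=r_*-\kappa_ct\ge0$, so the last member of (\ref{speed}) is exactly its $\dot t^{\,2}$. On the actual ray, $t$ rises no faster and has at least as far to go, since $\rho^2-r_m^2\ge\rho^2-r_*^2$. Each of the two halves of the visit thus has length at least $\ell_*/2$. This proves the claim.

Now insert (\ref{lstar}) in (\ref{cake}) and (\ref{F}), and interchange the integrations:
\begin{equation}
F\ge\int4\pi r^2S(r)\,dr\;\frac1r\int_0^{(r-K)_+}\frac{b\,db}{\sqrt{r^2-(b+K)^2}} .
\end{equation}
The inner integral is elementary, and we obtain our main result:
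\begin{equation}
\boxed{\;F\ge F_{\min}=\left\langle\sqrt{1-\sigma^2}-\sigma\arccos\sigma\right\rangle,\qquad
\sigma(r)=\min\left(1,\frac{K(r)}{r}\right).\;}
\label{lower}
\end{equation}
There is no restriction on the strength of the field.

The bound is attained by the field (\ref{az}) with $h=\kappa(r)$. In this field $L=b+K(r)$ for as long as the ray does not meet the axis again. Since $L\le r_*$, the total angle swept out is less than $2\int_{r_*}^\infty G(r,r_*)\,dr=\pi$, so it never does. Every ray is therefore a comparison ray.

The function averaged in (\ref{lower}) has derivative $-\arccos\sigma\ge-\pi/2$. This gives the simpler consequence
\begin{equation}
1-F\le\frac\pi2\left\langle\frac{K(r)}r\right\rangle\le\frac\pi2\,\Delta\langle r^{-1}\rangle .
\label{simple}
\end{equation}

\subsection{The highest flux}

Suppose that $\sup r\kappa(r)<1$, that is, the Larmor radius everywhere exceeds the distance from the centre. By (\ref{eom}), $\ddot u\ge1-r\kappa>0$, so each ray has a single turning point $r_m$. There $L=r_m$, and (\ref{key}) gives $r_m\ge(b-\Delta)_+$.

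Inside the source $\ddot u\ge1-\kappa_ca$. Integrating twice from the turning point gives
\begin{equation}
\ell(\rho)\le2\sqrt{\frac{(\rho^2-r_m^2)_+}{1-\kappa_ca}} .
\end{equation}
Hence $F\le(1-\kappa_ca)^{-1/2}\int d^2b\,\Sigma\big((b-\Delta)_+\big)$. Evaluating the integral with (\ref{moments}), we find
\begin{equation}
\boxed{\;F\le\frac{F_{\max}}{\sqrt{1-\kappa_ca}},\qquad
F_{\max}=1+\frac\pi2\,\Delta\langle r^{-1}\rangle+\frac12\,\Delta^2\langle r^{-2}\rangle .\;}
\label{upper}
\end{equation}

In the shell case the condition on $r\kappa$ can be dropped. Follow a ray outwards from a point of the source, in either direction. It has $L\le a+\Delta<r_1$ and cannot turn. So a ray that meets the source does so only once, and has $b\le a+\Delta$.

Conversely, a ray with $b\le a+\Delta$ has $L\le a+2\Delta<r_1$ on its way in, and so it crosses the shell. It then moves on a straight line with some impact parameter $L_1$. Thus
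\begin{equation}
F=\int_{b\le a+\Delta}d^2b\;\Sigma(L_1),\qquad |L_1-b|\le\Delta .
\label{Fshell}
\end{equation}
It follows that $F\le F_{\max}$. Also, in this case $F_{\min}=\int d^2b\,\Sigma(b+\Delta)$.

To attain $F_{\max}$, consider the inward curves with $L=(b-K(r))_+$, for $0<b\le a+\Delta$. Their polar angle is $\int_r^AG\,dr'<\pi/2$. It increases strictly with $b$, so the curves do not cross. Put $h=-\kappa(r)$ on the parts of these curves where $b>K(r)$, and $h=0$ elsewhere. By (\ref{planar}) the curves are rays of this field, and $L_1=(b-\Delta)_+$.

Scaling the ceiling down to zero gives all intermediate values. Therefore, {\em in the shell case the possible fluxes fill exactly the interval $[F_{\min},F_{\max}]$}.

\subsection{Toroidal fields}

The interval narrows if the field is toroidal about the rotation axis, as in \cite{IJ}. Take the shell case, with the Earth on the $y$ axis in the equatorial plane.

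Now ${\bf x}\cdot{\bf k}=k_z=0$, so (\ref{eom}) becomes $\dot{\bf L}=-{\bf k}\,\dot u$. The component $L_z$, of modulus $|b_x|$, is conserved. The rest of ${\bf L}$ starts with modulus $|b_z|$ and changes by at most $\Delta$ on the way in. Hence
\begin{equation}
b_x^2+(|b_z|-\Delta)_+^2\le L_1^2\le b_x^2+(|b_z|+\Delta)^2 .
\end{equation}

Let $P(z)=\int S\,dx\,dy$. Equation (\ref{Fshell}) places $F$ between $\int_{|z|>\Delta}P\,dz$ and $1+2\Delta P(0)$. On each sphere $z/r$ is uniformly distributed, so
\begin{equation}
\left\langle\left(1-\frac\Delta r\right)_+\right\rangle\le F\le1+\Delta\langle r^{-1}\rangle .
\label{tor}
\end{equation}

We add four remarks.

1. Equation (\ref{IJ}) is recovered by treating the shell as a thin slab. Then $L_x=b_z-Y(b_z)$ inside, with $Y(z)=\epsilon eH_x(z)dD/E$, and
\begin{equation}
F=\int P\big(z-Y(z)\big)\,dz .
\label{thin}
\end{equation}
For $Y=\delta_0z$ this is $1/|1-\delta_0|$, which is $1+\delta_0$ to first order. Equation (\ref{tor}) shows that the dependence on the gradient must saturate once the field is bounded.

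2. The field that attains (\ref{lower}) is the same for all energies. It minimizes the flux over the whole spectrum at once.

3. Equations (\ref{lower}) and (\ref{upper}) hold for any direction of the observer, and hence in every season. An interplanetary field inside the Earth's orbit can be included in $H_0$.

4. The treatment is classical, and neglects electric fields and scattering in matter. A detector with no directional response weights the rays by $1/\cos\vartheta$, a correction of at most about $10^{-5}$ for $R=R_\odot$.

\section{A deficit for both polarities}

The expression $1/|1-\delta_0|$ is less than unity for $\delta_0>2$. One might conclude that any steep focusing field gives a deficit, but this is not so. If $Y$ in (\ref{thin}) is smooth, bounded and non-decreasing, then
\begin{equation}
F\ge\int P(z-Y)\left(1-\frac{dY}{dz}\right)dz=1,
\end{equation}
however large the gradient. Additional images make up the loss.

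Nevertheless, deficits for both polarities exist, and they can be as deep as for one polarity. We shall prove that, in the shell case,
\begin{equation}
\boxed{\;\inf_{\bf H}\ \max\big\{F[{\bf H}],\,F[-{\bf H}]\big\}=F_{\min},\;}
\label{both}
\end{equation}
where ${\bf H}$ ranges over the fields obeying (\ref{ceiling}). The deficit is thus of {\em first} order in $\Delta$. By contrast, the familiar sign-independent focusing of a weak solenoid \cite{McD} is of second order in the field.

The idea is to gather the rays of one polarity into thin channels, and to give the field opposite signs inside and outside them. By (\ref{lower}), we need only construct fields that come arbitrarily close to $F_{\min}$.

We use the fields (\ref{az}). Call the rays of $h$ positive and those of $-h$ negative. Assume $\Delta>0$ and fix a small $\eta>0$. The letter $C$ will denote constants independent of $\eta$.

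1. {\em Reference curves.} Choose a layer $r_2<r<r_3$ near the top of the shell, such that $K(r_2)<\eta$ and $\kappa\ge\kappa_0>0$ in the layer. Put $h=0$ above it. Fix $\beta_1$ with $a+\Delta<\beta_1<r_1-\Delta$, and define
\begin{equation}
\tilde K(r)=\big(K(r)-K(r_2)\big)_+,\qquad
\Theta(r,\beta)=\int_r^AG\big(r',\beta+\tilde K(r')\big)\,dr'
\end{equation}
for $0\le\beta\le\beta_1$ and $r_1\le r\le r_3$.

The curves $\theta=\Theta(r,\beta)$ are straight above $r_2$. Below $r_2$ they are rays of the field $h=\kappa$. By (\ref{planar}), $\partial\Theta/\partial\beta$ lies between positive constants independent of $\eta$. We may therefore use $(r,\beta)$ as coordinates in the region that these curves cover. Outside that region we put $h=0$.

2. {\em Gathering the positive rays.} Let $\psi$ be a smooth map of $[0,\beta_1]$ onto itself with positive derivative, shaped like a staircase with steps of width $w$. We choose it so that $|\psi(b)-b|\le w$, the nearly flat treads form a set $M$ whose complement has length less than $\eta$, and $U=\psi(M)$ has length less than $\eta^2$. This is possible for arbitrarily small $w$.

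Let $g(r)\in[0,1]$ be a smooth function, equal to $0$ near $r_3$ and to $1$ near $r_2$. In the layer, consider the curves
\begin{equation}
\theta=\Theta\big(r,\;b+g(r)[\psi(b)-b]\big).
\end{equation}
They do not cross, because the second argument increases with $b$. We define $h$ along each curve by Eq.~(\ref{planar}), so that these curves are the positive rays. They leave the layer with $L=\beta=\psi(b)$.

Each curve differs from a straight line by $O(w)$, together with its first two $r$ derivatives. This estimate is uniform in $b$ and $\psi$, since no derivative of $\psi$ enters. Hence $h=O(w)$. The negative rays therefore leave the layer with $L=b+O(w)$ and $\beta=b+O(w)$. We choose $w<\eta$ so small that $|h|\le\kappa_0$ and both of these errors are less than $\eta$.

3. {\em The channels.} Choose a smooth function $\chi(\beta)\in[0,1]$, equal to $1$ on $U$, with $\int\chi\,d\beta<2\eta^2$. For $r_1<r<r_2$ put
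\begin{equation}
h=\kappa(r)\,[\,2\chi(\beta)-1\,].
\end{equation}
This respects the ceiling. A positive ray with $b\in M$ follows its reference curve exactly, and ends with
\begin{equation}
L_1=\psi(b)+\tilde K(r_1)\ge b+\Delta-2\eta .
\end{equation}

4. {\em The negative rays.} These obey $L'=\kappa r(1-2\chi)$. They are bent the wrong way in the channels, and we must show that this matters little.

Let $m=L-\beta-\tilde K(r)$, so that $|m|<2\eta$ at $r_2$. Differentiating $\theta=\Theta(r,\beta)$ and using (\ref{planar}), we obtain
\begin{equation}
\beta'=\lambda m,\qquad m'=-2\kappa r\chi(\beta)-\lambda m,\qquad
\lambda=\frac{G(r,L)-G(r,\beta+\tilde K)}{m\;\partial\Theta/\partial\beta}.
\end{equation}
For $b\le a+\Delta$ we have $|L|\le a+2\Delta<r_1$. By the mean value theorem, $\lambda$ then lies between positive constants independent of $\eta$.

Since $m'\le-\lambda m$, a positive $m$ can only decrease, and a negative $m$ stays negative. While $m$ is negative, $\beta$ decreases monotonically and
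\begin{equation}
(m^2)'\le4\kappa r\chi\,|m|\le C\,\chi(\beta)\,|\beta'| .
\end{equation}
Integration gives $m^2\le4\eta^2+C\int\chi\,d\beta\le C\eta^2$ throughout the shell.

It follows that $|\beta-b|\le C\eta$. For small $\eta$, a ray with $C\eta<b\le a+\Delta$ thus stays in the coordinate region. It ends with
\begin{equation}
L_1=\beta+\tilde K(r_1)+m\ge b+\Delta-C\eta .
\end{equation}

5. {\em The flux.} For either polarity, we have $L_1\ge b+\Delta-C\eta$ for all rays in (\ref{Fshell}) except a set of area at most $C\eta$. Each exceptional ray contributes at most $\Sigma(0)$. Therefore
\begin{equation}
F[\pm{\bf H}]\le\int d^2b\;\Sigma\big((b+\Delta-C\eta)_+\big)+C\eta\,\Sigma(0).
\end{equation}
The right side tends to $F_{\min}$ as $\eta\to0$. This proves (\ref{both}).

The proof also applies when the lines of force are taken to be straight, as in \cite{IJ}. Let ${\bf k}=h(y,z)\hat{\bf x}$ with $|h|\le\kappa(\sqrt{y^2+z^2})$, and let $A\to\infty$. In each plane $x={\rm const}$ the motion obeys (\ref{planar}), with $r$ replaced by $\sqrt{y^2+z^2}$ and $b$ by $|b_z|$. Use the fields constructed above in the half-space $z>0$, and continue them antisymmetrically across the equator. In this geometry both ends of (\ref{tor}) are attained, and the lower end is approached by both polarities together.

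\section{Discussion}

To obtain numbers we model the source by $S\propto\exp(-r^2/r_0^2)$. We take $r_0=0.06R_\odot$, near the radius where $^7$Be neutrino production peaks \cite{Bahcall}. The tail beyond $a=0.3R_\odot$ is negligible. With $\xi=\Delta/r_0$, the shell-case bounds become
\begin{align}
e^{-\xi^2}-\sqrt\pi\,\xi\,{\rm erfc}\,\xi&\le F\le1+\sqrt\pi\,\xi+\xi^2&&\text{(any field)},\\
{\rm erfc}\,\xi&\le F\le1+2\xi/\sqrt\pi&&\text{(toroidal field)}.
\end{align}

For the $0.862$~MeV line and a constant ceiling on $0.71R_\odot<r<R_\odot$, Eq.~(\ref{K}) gives $\xi=1.0\times10^8\,|\epsilon|\,H_0/{\rm G}$. At the reference charge $10^{-13}e$ the ranges are as follows.
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c}
\hline
$H_0$ (G)&any field&toroidal field\\
\hline
$10^3$&$0.982\le F\le1.018$&$0.989\le F\le1.011$\\
$10^4$&$0.83\le F\le1.19$&$0.89\le F\le1.11$\\
$10^5$&$0.089\le F\le3.8$&$0.16\le F\le2.1$\\
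\hline
\end{tabular}
\end{center}
The 50\% deficit sought in \cite{IJ} requires at least $3.5\times10^4$~G, or $4.8\times10^4$~G if the field is toroidal. A steeper gradient cannot make up for a weaker field.

We can also include the deep interior. Let us adopt the values of Section II as ceilings: $7\times10^6$~G below $0.71R_\odot$, including the core, and $3\times10^5$~G above. This is an assumption, since the observations constrain only large-scale fields. Then $\xi=7.4\times10^{14}|\epsilon|$ and $\kappa_ca=5.1\times10^{13}|\epsilon|$. For charges obeying (\ref{SN}), Eqs.~(\ref{simple}) and (\ref{upper}) give
\begin{equation}
|F-1|\le1.4\times10^{15}\,|\epsilon|
\end{equation}
for every field geometry.

The change in the $^7$Be flux is thus below 6\% at the limit (\ref{SN}), about 1\% at most at the stronger SN1987A limit, and below $5\times10^{-6}$ at the neutrality limit. The convective zone alone can contribute at most about 0.2\% at the limit (\ref{SN}). A flux measurement with 1\% accuracy therefore cannot improve on SN1987A through deflection in that zone.

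Our results have some limitations. We have not shown that (\ref{upper}) is optimal when the core is magnetized. We have shown that (\ref{tor}) is attained only for straight lines of force. The fields of Section V are finely structured and tuned to one energy. They show what the equations of motion allow, and we do not propose them as models of the solar dynamo.

\section{Conclusion}

We have replaced the linear gradient formula for the flux of charged solar neutrinos by bounds that hold to all orders, for an extended source and an arbitrary field geometry. They depend on the field only through the integral $K(r)$ of its ceiling. The lower bound (\ref{lower}) is optimal at every field strength. For a magnetized shell, it combines with (\ref{upper}) to give the exact range of the flux.

The suggestion of Ignatiev and Joshi that a deficit can survive field reversal is correct, although steepness alone does not ensure it. With suitable fine structure, both polarities come arbitrarily close to the largest deficit that the ceiling allows. With present limits on the charge and the ceilings adopted here, that deficit is at most a few percent for $^7$Be neutrinos.

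\end{document}
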